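# One exterior measurement determines the metric and the potential in the fractional Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit nonnegative Schwartz function $f$ on $\mathbb R^n$, $n\ge2$, with the following property. Let $\Omega$ be a bounded open set with connected exterior, and let $g$ be a smooth metric that is Euclidean outside $\Omega$. Let $u$ solve $((-\Delta_g)^s+V)u=0$ in $\Omega$ with exterior value $f$. Then the restriction of $(-\Delta_g)^su$ to any exterior open set determines $g$ and the continuous potential $V$, up to a diffeomorphism fixing the exterior. There is no smallness, convexity or nontrapping assumption, and the interior topology may be unknown. Earlier results on the metric use infinitely many measurements, and earlier single-measurement results assume that the metric is known.

## 1. Introduction

Let $L$ be $-\Delta_g$ or $-\nabla\cdot a\nabla$. The fractional Calderón problem concerns the exterior problem

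$$
(L^s+V)u=0\ \text{ in }\Omega,\qquad u=f\ \text{ outside }\overline\Omega. \tag{1}
$$

One *measurement* consists of prescribing one datum $f$ and observing $L^su$ on an open subset $W$ of the exterior.

### 1.1. The best previous results

**When $L$ is known.** Ghosh, Salo and Uhlmann [GSU] recovered $V$ from infinitely many measurements for $L=-\Delta$. Ghosh, Rüland, Salo and Uhlmann [GRSU] showed that one measurement suffices, for continuous $V$ if $0<s<1$ and for bounded $V$ if $1/4\le s<1$. For a known variable-coefficient $L$, Lin and Liu [LL] recover from one measurement a continuous potential and the orders and constants in a sum $\sum b_kL^{s_k}$.

**When $L$ is unknown.** The following results use infinitely many measurements.

- For $V=0$, local source-to-solution data determine a closed manifold [FGKU] and a complete manifold [CO].
- For $V=0$, exterior data determine a smooth metric on $\mathbb R^n$ that is Euclidean at infinity. This is due to Feizmohammadi, Ghosh, Krupchyk, Rüland, Sjöstrand and Uhlmann [FGKRSU].
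- Feizmohammadi, Krupchyk and Uhlmann recovered a closed manifold together with a smooth potential, first under geometric hypotheses [FKU1] and then in general [FKU2]. In [FKU2] they announce a paper on the corresponding exterior problem in $\mathbb R^n$, which I have not seen.

For evolution equations, one specially designed time-dependent source can determine a manifold [HLYZ, LW]. Such a source performs infinitely many experiments one after another. Equation (1) has no time variable. To my knowledge, it was open whether any finite number of measurements determines a general smooth $L$ in (1), even for $V=0$ and a scalar coefficient $a$. We prove that one measurement determines both $L$ and $V$.

### 1.2. Results

Throughout, $n\ge2$ and $s\in(0,\infty)\setminus\mathbb N$.

A *medium* $(M,g,\mu)$ is a smooth, connected, complete Riemannian $n$-manifold without boundary, with a smooth positive density $\mu$. Its operator $L=-\operatorname{div}_\mu\nabla_g$ is nonnegative and essentially self-adjoint on $C_c^\infty(M)\subset L^2(M,\mu)$. The choice $\mu=dV_g$ gives $-\Delta_g$. The choice $M=\mathbb R^n$, $\mu=dx$, $g=a^{-1}$ gives $-\nabla\cdot a\nabla$.

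We use the bilinear pairing $\langle u,v\rangle=\int uv\,d\mu$, for which every function of $L$ is symmetric. For $u\in L^2$ and a polynomially bounded Borel function $\psi$, the distribution $\psi(L)u$ is $h\mapsto\langle u,\psi(L)h\rangle$.

Two media *share* $E$ if $E$ is a nonempty connected open submanifold of both, on which their metrics and densities agree. An *isomorphism fixing $E$* is a diffeomorphism $\Phi:M_1\to M_2$ with

$$\Phi^*g_2=g_1,\qquad \Phi^*\mu_2=\mu_1,\qquad \Phi|_E=\mathrm{id}.$$

We call $E$ a *Euclidean exterior* if it contains a region $\{x\in\mathbb R^n:|x|>R_0\}$ that carries the Euclidean metric and measure and has compact complement in each $M_j$.

**The datum.** Fix $0<\eta<1$ and a nonzero radial function $0\le\phi\in C_c^\infty(B(0,\eta))$. Let $(z_m)$ be a sequence in $\{z\in\mathbb Q^{n-1}:|z|<\eta\}$ that takes each value in this set infinitely often. Choose $m_0$ with $m_0!>R_0+1$, and put

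$$
r_m=m!,\qquad x_m=(z_m,r_m),\qquad \varepsilon_m=e^{-\sqrt{r_m}},\qquad f(x)=\sum_{m\ge m_0}\varepsilon_m\,\phi(x-x_m). \tag{2}
$$

Thus $f$ is a nonnegative Schwartz function supported in a half-infinite tube of radius $2\eta$. It does not depend on $s$ or on the unknown coefficients.

**Theorem 1 (one measurement).** *Let two media share a Euclidean exterior $E$, and let $W\subset E$ be nonempty and open. Let $\Omega_j\Subset M_j$ be open and disjoint from $E$, and let $V_j\in L^\infty(\Omega_j;\mathbb C)$. Let $u_j\in L^2(M_j)$ be any distributional solution of (1) for $(L_j,\Omega_j,V_j)$ with the datum (2). If*

$$L_1^su_1=L_2^su_2\quad\text{on }W,$$

*then there is an isomorphism $\Phi$ fixing $E$, and $\Phi(\overline\Omega_1)=\overline\Omega_2$. If $V_1,V_2$ are continuous almost everywhere, then also $V_1=V_2\circ\Phi$ almost everywhere on $\Omega_1\cap\Phi^{-1}(\Omega_2)$.*

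The setting of [FGKRSU] is the case $M_j=\mathbb R^n$, $\Omega_j=\Omega$, $E=\mathbb R^n\setminus\overline\Omega$, $V_j=0$. As usual, (1) is solvable when zero is not a Dirichlet eigenvalue.

The geometry is in fact determined whatever equation holds in the interior.

**Theorem 2.** *Let two media share a Euclidean exterior $E$, and let $u_j\in L^2(M_j)$ equal $f$ outside a compact set. If $u_1=u_2$ and $L_1^su_1=L_2^su_2$ on a nonempty open set $W\subset E$, then there is an isomorphism $\Phi$ fixing $E$, and $u_1=u_2\circ\Phi$.*

The analytic part of the proof allows rough coefficients.

**Corollary 3.** *Let $L_j=-\nabla\cdot\gamma_j\nabla$ on $\mathbb R^n$, where the scalar functions $\gamma_j\in L^\infty$ are bounded below by a positive constant and equal $1$ on $E=\{|x|>R_0\}$. If $n\ge3$, assume that they are Lipschitz. If $u_1,u_2$ satisfy the hypotheses of Theorem 2, then $\gamma_1=\gamma_2$.*

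The datum (2) is not compactly supported, and the proof needs this. I do not know whether some compactly supported datum has the same property. In contrast with [GRSU], not every nonzero datum does (Section 7).

If the data must be supported in a prescribed small set, infinitely many measurements suffice on every complete manifold. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the domain of $L^{s/2}$.

**Theorem 4.** *Let two arbitrary media share $E$, and let $W_1,W_2\subset E$ be nonempty and open. Let $\Omega_j\subset M_j$ be open and disjoint from $E$, and let $V_j\in L^\infty(\Omega_j;\mathbb C)$. Assume that $(L_j^s+V_j)v=F$ in $\Omega_j$ has a unique solution $v\in\widetilde H^s(\Omega_j)$ for each $F\in L^2(M_j)$. Let $u_j^\varphi\in\varphi+\widetilde H^s(\Omega_j)$ solve (1) with datum $\varphi$. If*

$$L_1^su_1^\varphi=L_2^su_2^\varphi\ \text{ on }W_2\quad\text{for all }\varphi\in C_c^\infty(W_1),$$

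*then all conclusions of Theorem 1 hold, without any continuity assumption on $V_j$.*

Theorems 1 and 2 are the main contribution. Theorem 4 adapts the strategy of [FKU2], and I claim no priority for its Euclidean case.

### 1.3. Method

Fu, Yu and Zimmermann [FYZ, §§6–8], building on [GSU, GRSU], argue as follows. By nonlocal unique continuation, agreement of the measurements for one input forces the two solutions to agree globally, regardless of the interior equation. They then read off the unknown coefficients by separating terms of different sizes.

We also use nonlocal unique continuation, but with two *different* principal parts. Unique continuation now gives one identity between two resolvents, valid at every frequency $k$. The $m$-th bump of $f$ contributes a term of size $\varepsilon_m|e^{ikr_m}|$. The unknown interior solutions contribute a function that continues meromorphically across the real axis. Because $r_m/r_{m-1}\to\infty$, this forces the individual terms to be exponentially small. That in turn forces the two resolvents to agree in the exterior.

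## 2. Results used without proof

**(T1) Elliptic unique continuation** [Ar]. Consider a second order elliptic equation with smooth coefficients and real principal part on a connected open set. A solution that vanishes on a nonempty open subset vanishes identically.

**(T2) Waves.** On a medium, solutions of $(\partial_t^2+L)w=0$ propagate with speed at most one. Tataru's theorem ([Ta]; see [KKL, HLOS] for its global form) gives the following. If $v\in L^2$ and $\cos(t\sqrt L)v=0$ on an open set $O$ for $|t|<T$, then $v=0$ on $\{d(\cdot,O)<T\}$.

**(T3) Meromorphic continuation** [SZ]. Let $L$ be the operator of a medium with a Euclidean exterior, or an operator as in Corollary 3. Then $(L-k^2)^{-1}$ continues meromorphically from $\{\operatorname{Re}k>0,\ \operatorname{Im}k>0\}$ to $\{\operatorname{Re}k>0\}$. The continuation maps compactly supported $L^2$ functions to $L^2_{\rm loc}$, and to $H^2_{\rm loc}$ in the Euclidean region. The compactness hypothesis of this "black box" theorem holds here by Rellich's embedding theorem.

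**(T4) The Helmholtz equation.** By the integral representation of the Hankel function [Wa, §6.12], the outgoing fundamental solution of $-\Delta-k^2$, for $\operatorname{Re}k>0$, is

$$
\Gamma_k(x)=c_nk^{\frac{n-3}2}\frac{e^{ik|x|}}{|x|^{\frac{n-1}2}}\,\alpha\Big(\frac1{k|x|}\Big),\qquad
\alpha(\zeta)=\int_0^\infty e^{-p}p^{\frac{n-3}2}\Big(1+\frac{i\zeta p}2\Big)^{\frac{n-3}2}dp, \tag{3}
$$

with $c_n\neq0$. The function $\alpha$ is smooth on $\mathbb R$, is bounded on bounded subsets of $\{|\arg\zeta|\le\pi/6\}$, and satisfies $\alpha(0)\ne0$. Rellich's lemma states that if $k>0$, $(\Delta+k^2)w=0$ for $|x|>R$, and $\int_{|x|=r}|w|^2\to0$ as $r\to\infty$, then $w=0$ for $|x|>R$.

**(T5) The local Calderón problem.** The Dirichlet-to-Neumann map on the boundary of a ball determines a uniformly positive scalar conductivity. This holds for $L^\infty$ conductivities if $n=2$ [AP], and for Lipschitz conductivities if $n\ge3$ [CR].

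## 3. Unique continuation for a pair of operators

In this section we use only the following properties. Each $L_j$ is nonnegative, self-adjoint and commutes with complex conjugation. On $C_c^\infty(E)$, both equal the same smooth operator $L=-\operatorname{div}_\mu\nabla_g$. The operators of Corollary 3 are therefore included. Write $C_j(t)=\cos(t\sqrt{L_j})$.

Versions of the next lemma appear in [FGKU, FGKRSU, FKU2]. The use of the wave equation to prove such statements goes back to Masuda [Ma].

**Lemma 5.** *Let $u_j\in L^2(M_j)$ satisfy $u_1=u_2$ and $L_1^su_1=L_2^su_2$ on a nonempty open set $W\subset E$. Then $\psi(L_1)u_1=\psi(L_2)u_2$ on $E$ for every polynomially bounded Borel function $\psi$.*

*Proof.* For $h\in C_c^\infty(E)$, define a complex measure $\nu_h$ on $[0,\infty)$ by

$$\int\psi\,d\nu_h=\langle u_1,\psi(\sqrt{L_1})h\rangle-\langle u_2,\psi(\sqrt{L_2})h\rangle.$$

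All moments of $|\nu_h|$ are finite, since $h$ lies in the domain of every power of $L_j$. We must show that $\nu_h=0$.

First let $h\in C_c^\infty(W)$. For some $\delta>0$, the equation $(\partial_\tau^2+L)h_\tau=0$ with data $(h,0)$ has a smooth solution supported in a compact subset of $W$ for $|\tau|\le\delta$. By uniqueness for the abstract wave equation, $h_\tau=C_1(\tau)h=C_2(\tau)h$. Testing the hypotheses against $h_\tau$ gives

$$
\int\cos(\tau\lambda)\,d\nu_h(\lambda)=0,\qquad \int\lambda^{2s}\cos(\tau\lambda)\,d\nu_h(\lambda)=0\qquad(|\tau|\le\delta). \tag{4}
$$

Write $s=N+\sigma$ with $N$ an integer and $0<\sigma<1$, and put

$$F(t)=\int\lambda^{2N}\cos(t\lambda)\,d\nu_h(\lambda).$$

This function is even, bounded and continuous. Differentiating the first identity in (4) shows that it vanishes on $[-\delta,\delta]$.

Insert $\lambda^{2\sigma}=c_\sigma\int_0^\infty(1-\cos t\lambda)\,t^{-1-2\sigma}dt$ into the second identity in (4). By Fubini's theorem, for $|\tau|<\delta$,

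$$
0=\int_0^\infty\frac{2F(\tau)-F(\tau+t)-F(\tau-t)}{t^{1+2\sigma}}\,dt=-\int_{|t|\ge\delta}\frac{F(t)}{|t-\tau|^{1+2\sigma}}\,dt .
$$

Differentiating $2l$ times at $\tau=0$ gives

$$\int_\delta^\infty F(t)\,t^{-1-2\sigma}\,t^{-2l}\,dt=0\qquad(l=0,1,2,\dots).$$

So the image of the finite measure $F(t)t^{-1-2\sigma}dt$ under $t\mapsto t^{-2}$ is a measure on $[0,\delta^{-2}]$ whose moments all vanish. By Weierstrass's theorem, $F=0$. Hence $\lambda^{2N}\nu_h=0$, and $\nu_h$ is concentrated at $0$. Its total mass is zero by (4), so $\nu_h=0$.

Now consider $w(y,\cdot)=e^{-y\sqrt{L_1}}u_1-e^{-y\sqrt{L_2}}u_2$ on $(0,\infty)\times E$. It solves the elliptic equation $(\partial_y^2-L)w=0$, and we have shown that it vanishes on $(0,\infty)\times W$. By (T1), $w=0$. Thus for every $h\in C_c^\infty(E)$ the Laplace transform of $\nu_h$ vanishes, and $\nu_h=0$. ∎

Taking $M_1=M_2=E$ and $u_2=0$ gives the usual unique continuation property on any medium:

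$$
u\in L^2(M),\quad u=L^su=0\text{ on a nonempty open set}\quad\Longrightarrow\quad u=0. \tag{5}
$$

## 4. One measurement determines the exterior spectral data

We say that *the spectral data agree on $E$* if

$$
\psi(L_1)h=\psi(L_2)h\ \text{ on }E\quad\text{for all }h\in C_c^\infty(E)\text{ and all bounded Borel }\psi. \tag{S}
$$

**Proposition 6.** *Under the hypotheses of Theorem 2 or of Corollary 3, (S) holds.*

*Proof.* Fix $h\in C_c^\infty(E)$. Write $\mathcal R_j(k)=(L_j-k^2)^{-1}$, and let $Q$ be the open first quadrant of $\mathbb C$.

**Step 1. A lacunary series with a meromorphic sum.**

For $k\in Q$, put $p_k=\mathcal R_1(k)h-\mathcal R_2(k)h$ on $E$. Then $(L-k^2)p_k=0$ on $E$. Our aim is to prove that $p_k=0$.

Fix $R>R_0$ and a smooth function $\chi$ on $\mathbb R^n$ that is $0$ for $|x|\le R$ and $1$ for $|x|\ge R+1$. Then $\chi p_k\in L^2(\mathbb R^n)$, and

$$(-\Delta-k^2)(\chi p_k)=\rho_k,\qquad \rho_k:=-2\nabla\chi\cdot\nabla p_k-(\Delta\chi)p_k .$$

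Since $\operatorname{Im}k>0$, it follows that $\chi p_k=\Gamma_k*\rho_k$.

The function $\rho_k$ is supported in $\{R\le|x|\le R+1\}$. By (T3), the $L^2$-valued map $k\mapsto\rho_k$ continues meromorphically to $\operatorname{Re}k>0$. Hence so does

$$w_k(x):=\int\Gamma_k(x-y)\rho_k(y)\,dy,\qquad |x|>R+1 .$$

It solves $(\Delta+k^2)w_k=0$, and it equals $p_k$ when $k\in Q$.

Choose $m_1\ge m_0$ with $r_{m_1}>R+3$, and write

$$u_j=v_j+\sum_{m\ge m_1}\varepsilon_m\phi(\cdot-x_m),$$

where $v_j\in L^2(M_j)$ has compact support. Lemma 5 gives $\langle u_1,\mathcal R_1(k)h\rangle=\langle u_2,\mathcal R_2(k)h\rangle$ for $k\in Q$. This says that

$$
\sum_{m\ge m_1}T_m(k)=b(k)\qquad(k\in Q), \tag{6}
$$

where

$$
T_m(k)=\varepsilon_m\int\phi(x-x_m)w_k(x)\,dx,\qquad b(k)=\langle v_2,\mathcal R_2(k)h\rangle-\langle v_1,\mathcal R_1(k)h\rangle .
$$

The $v_j$ have compact support, so $b$ continues meromorphically to $\operatorname{Re}k>0$ by (T3). This is the only information about the $v_j$ that we use.

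**Step 2. Separating the terms.**

This step adapts the harmonic-measure proof of Ostrowski's overconvergence theorem.

The function $\widehat\phi(k):=\int\phi(x)e^{-ikx\cdot\theta}dx$ does not depend on the unit vector $\theta$. It is entire, and $\widehat\phi(0)>0$. Let $k_0>0$ be neither a zero of $\widehat\phi$ nor a pole of $\mathcal R_1$ or $\mathcal R_2$. This excludes only a discrete subset of $(0,\infty)$.

Choose $0<\delta\le k_0/2$ so that the closed disc $\mathbb D=\{|k-k_0|\le\delta\}$ contains no pole. Constants below may depend on $h$ and $\mathbb D$, but not on $m$.

For $x\in B(x_m,\eta)$ and $|y|\le R+1$, we have $|x-y|\ge1$ and $\big||x-y|-r_m\big|\le R+3$. Therefore (3) gives

$$
|T_m(k)|\le C\varepsilon_m e^{-r_m\operatorname{Im}k}\qquad(k\in\mathbb D). \tag{7}
$$

For $m>m_1$, the function

$$S_m(k)=b(k)-\sum_{m_1\le l<m}T_l(k)$$

is holomorphic near $\mathbb D$. By (7) and $\sum\varepsilon_l<\infty$,

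$$|S_m(k)|\le Ce^{\delta r_{m-1}}\qquad(k\in\mathbb D).$$

When $\operatorname{Im}k>0$, (6) shows that $S_m=\sum_{l\ge m}T_l$. Hence

$$|S_m(k)|\le Ce^{-\delta r_m/2}\qquad(k\in\mathbb D,\ \operatorname{Im}k\ge\delta/2).$$

The second bound holds on one third of the circle $\partial\mathbb D$. Since $\log|S_m|$ is subharmonic,

$$\log|S_m(k_0)|\le\log C-\tfrac16\delta r_m+\tfrac23\delta r_{m-1}.$$

As $r_{m-1}=r_m/m$, we obtain $|S_m(k_0)|\le Ce^{-\delta r_m/7}$ for large $m$. The identity $T_m=S_m-S_{m+1}$ gives a bound of the same form for $T_m(k_0)$.

The spherical means of a solution $w$ of the Helmholtz equation about a point $x_m$ are $w(x_m)$ times the spherical means of $e^{-ikx\cdot\theta}$ about $0$. Since $\phi$ is radial,

$$T_m(k_0)=\varepsilon_m\widehat\phi(k_0)\,w_{k_0}(x_m).$$

Consequently

$$
|w_{k_0}(x_m)|\le Ce^{\sqrt{r_m}-\delta r_m/7}=O(r_m^{-N})\quad\text{for every }N. \tag{8}
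$$

**Step 3. The far field vanishes.**

In this step $k=k_0$. Write points with positive last coordinate as $x=(\xi,1)/t$, where $t>0$ and $\xi\in\mathbb R^{n-1}$. Put

$$\ell=\ell(t,\xi,y)=|(\xi,1)-ty|,\qquad \ell_0=|(\xi,1)|,\qquad\theta(\xi)=(\xi,1)/\ell_0 .$$

Then $|x-y|=\ell/t$ and $|x|=\ell_0/t$.

For $(t,\xi)$ in a neighbourhood of the origin and $|y|\le R+1$, the function $\ell$ is smooth and positive. The quotient $(\ell-\ell_0)/t$ extends smoothly across $t=0$, where it equals $-\theta(\xi)\cdot y$. By (3),

$$w_k(x)=c_nk^{\frac{n-3}2}\,t^{\frac{n-1}2}e^{ik|x|}A(t,\xi),$$

where

$$A(t,\xi)=\int\ell^{-\frac{n-1}2}\,e^{ik(\ell-\ell_0)/t}\,\alpha\Big(\frac t{k\ell}\Big)\rho_k(y)\,dy .$$

The function $A$ is smooth near $(0,0)$, and

$$
A(0,\xi)=\alpha(0)\,\ell_0^{-\frac{n-1}2}\,\widehat{\rho_k}(k\theta(\xi)). \tag{9}
$$

The point $x_m$ has coordinates $t=1/r_m$ and $\xi=tz_m$. Fix $z\in\mathbb Q^{n-1}$ with $|z|<\eta$. Since $z_m=z$ infinitely often, (8) shows that along a sequence $t\to0$,

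$$A(t,tz)=O(t^N)\quad\text{for every }N.$$

Let $P_l$ be the homogeneous part of degree $l$ of the Taylor series of $A$ at the origin. Then

$$A(t,tz)=\sum_{l\le N}t^lP_l(1,z)+O(t^{N+1}),$$

so $P_l(1,z)=0$ for every $l$, by induction on $l$. These points $z$ are dense in a ball. Thus the polynomial $P_l(1,\cdot)$ is zero, and $P_l=0$ by homogeneity.

By (9), the function $\theta\mapsto\widehat{\rho_k}(k\theta)$ vanishes to infinite order at $(0,\dots,0,1)$. It is real analytic on the connected sphere $S^{n-1}$, because $\rho_k$ has compact support. It therefore vanishes identically.

Formula (3) also gives, uniformly in $\theta\in S^{n-1}$,

$$w_k(r\theta)=c_n\alpha(0)k^{\frac{n-3}2}r^{-\frac{n-1}2}e^{ikr}\big(\widehat{\rho_k}(k\theta)+O(1/r)\big).$$

By Rellich's lemma, $w_k=0$ for $|x|>R+1$.

**Step 4. Conclusion.**

For fixed $x$ with $|x|>R+1$, the meromorphic function $k\mapsto w_k(x)$ vanishes at all positive $k$ outside a discrete set. So it vanishes identically. For $k\in Q$ we conclude that $p_k=0$ for $|x|>R+1$, and then on all of $E$ by (T1).

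Thus, for $h,h'\in C_c^\infty(E)$,

$$\langle(L_1-\zeta)^{-1}h,h'\rangle=\langle(L_2-\zeta)^{-1}h,h'\rangle$$

when $\operatorname{Im}\zeta>0$. By analytic continuation this holds on $\mathbb C\setminus[0,\infty)$. A finite complex measure is determined by its Stieltjes transform, so the two spectral measures agree. This is (S). ∎

## 5. From spectral data to geometry

The next result belongs to the boundary control method of Belishev and Kurylev [BK]; see [HLOS] for complete Riemannian manifolds. We include a proof because we need a density $\mu$ and an isometry that fixes $E$. The proof follows Belishev's idea of using the algebra generated by distance functions.

**Proposition 7.** *If two media share $E$ and (S) holds, then there is an isomorphism fixing $E$.*

*Proof.* Let $x\in E$ and $r>0$. Take $0<\epsilon<r$ so small that the two balls $B_j(x,\epsilon)$ lie in $E$ and coincide. We claim that

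$$
\overline{\operatorname{span}}\{C_j(t)h:\ |t|<r-\epsilon,\ h\in C_c^\infty(B(x,\epsilon))\}=L^2(B_j(x,r)). \tag{10}
$$

Finite speed of propagation gives the inclusion "$\subset$". If $v\in L^2(B_j(x,r))$ is orthogonal to the left side, then $C_j(t)v=0$ on $B(x,\epsilon)$ for $|t|<r-\epsilon$. So $v=0$ by (T2). This proves (10).

*A unitary map.* By (S), the rule

$$U\psi(L_1)h=\psi(L_2)h\qquad(h\in C_c^\infty(E),\ \psi\text{ bounded Borel})$$

preserves inner products on the linear span of such vectors. Its domain and range are dense, by (10) with $r\to\infty$. So $U$ extends to a unitary map $L^2(M_1)\to L^2(M_2)$. It satisfies $UL_1=L_2U$, and $Uh=h$ for $h\in C_c^\infty(E)$.

By (10), $U$ intertwines multiplication by the indicators of $B_1(x,r)$ and $B_2(x,r)$. Uniform approximation by step functions gives

$$
U\,\beta(d_1(x,\cdot))=\beta(d_2(x,\cdot))\,U\qquad(x\in E,\ \beta\in C_c([0,\infty))). \tag{11}
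$$

*A homeomorphism.* The functions $d_j(x,\cdot)$, $x\in E$, separate the points of $M_j$. To see this, suppose that they all agree at $p$ and $q$. Take $x\in E\setminus\{p\}$, a minimizing geodesic $\gamma$ from $x$ to $p$, and an interior point $x'\in E$ of $\gamma$. Follow $\gamma$ to $x'$, and then follow a minimizing geodesic to $q$. This path has length $d_j(x,p)=d_j(x,q)$, so it is an unbroken geodesic. It must be $\gamma$, and hence $q=p$.

By completeness, the functions in (11) have compact support. By the Stone–Weierstrass theorem they generate $C_0(M_j)$. Conjugation by $U$ is therefore a $*$-isomorphism of these algebras of multiplication operators. Gelfand duality gives a homeomorphism $\Phi:M_1\to M_2$ with

$$U^{-1}aU=a\circ\Phi\qquad(a\in C_0(M_2)).$$

By (11), $d_2(x,\Phi(p))=d_1(x,p)$ for $x\in E$. Taking $p=x$ shows that $\Phi|_E=\mathrm{id}$.

*Smoothness.* If $a\in C_c^\infty(M_2)$, then $U^{-1}a$ lies in the domain of every power of $L_1$, so it is smooth. For $a,a'\in C_c(M_2)$,

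$$(a\circ\Phi)\,U^{-1}a'=U^{-1}(aa')=(a'\circ\Phi)\,U^{-1}a .$$

Choosing $a'$ smooth and locally equal to $1$, we obtain $\kappa\in C^\infty(M_1)$ with

$$U^{-1}a=\kappa\cdot(a\circ\Phi)\qquad(a\in C_c(M_2)).$$

In the same way, $Ua=\kappa'\cdot(a\circ\Phi^{-1})$ for $a\in C_c(M_1)$, with $\kappa'\in C^\infty(M_2)$. Composing the two formulas gives $\kappa\cdot(\kappa'\circ\Phi)=1$, so $\kappa$ and $\kappa'$ have no zeros. Hence $a\circ\Phi=\kappa^{-1}U^{-1}a$ is smooth for all $a\in C_c^\infty(M_2)$, and similarly for $\Phi^{-1}$. Thus $\Phi$ is a diffeomorphism.

*Metric and density.* For $a\in C_c^\infty(M_2)$ we have

$$L_1\big(\kappa\cdot(a\circ\Phi)\big)=\kappa\cdot\big((L_2a)\circ\Phi\big).$$

Comparing principal symbols gives $g_1=\Phi^*g_2$. Taking $a$ locally equal to $1$ gives $L_1\kappa=0$. Since $\kappa=1$ on $E$, (T1) gives $\kappa\equiv1$. Unitarity of $U$ now gives $\mu_1=\Phi^*\mu_2$. ∎

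## 6. Proofs of the main results

**Proof of Theorem 2.** Propositions 6 and 7 give $\Phi$. The function $u=u_1-u_2\circ\Phi$ satisfies $u=L_1^su=0$ on $W$. So $u=0$ by (5). ∎

**Proof of Theorem 1.** Both $u_j$ equal $f$ on $E$, so Theorem 2 applies. Identify the two media by $\Phi$, and write $u=u_1=u_2$.

Suppose that $u$ vanished on a nonempty open subset of $\Omega_j$. Then $L^su=-V_ju$ would vanish there too, and (5) would give $u=0$. This is impossible because $f\ne0$. Hence $\operatorname{supp}(u-f)=\overline\Omega_j$ for both $j$, and so $\overline\Omega_1=\overline\Omega_2$.

Subtracting the two equations gives $(V_1-V_2)u=0$ on $\Omega_1\cap\Omega_2$. If $V_1-V_2$ were nonzero at one of its points of continuity, then $u$ would vanish near that point. This has just been excluded. So $V_1=V_2$ almost everywhere on $\Omega_1\cap\Omega_2$. ∎

**Proof of Corollary 3.** Proposition 6 gives (S). Let $B=\{|x|<R\}$ with $R>R_0$, and let $\lambda>0$. Given $\varphi\in C^\infty(\partial B)$, let $v_1\in H^1(B)$ solve $(L_1+\lambda)v_1=0$ with boundary value $\varphi$.

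The function $v_1$ is smooth on $\{R_0<|x|\le R\}$. Extend it to a compactly supported function on $\mathbb R^n$ that is smooth on $E$. Then $h=(L_1+\lambda)v_1$ belongs to $C_c^\infty(E)$ and vanishes on $B$.

By (S), $v_2=(L_2+\lambda)^{-1}h$ equals $v_1$ on $E$. It also solves $(L_2+\lambda)v_2=0$ in $B$. So the Dirichlet-to-Neumann maps of $L_1+\lambda$ and $L_2+\lambda$ on $\partial B$ agree. Let $\lambda\to0$ and apply (T5). ∎

**Proof of Theorem 4.** As in [FKU2], we apply Lemma 5, transpose the resulting identity, and apply the lemma again. Finite speed of propagation makes the second application possible.

Let $G_j:L^2(M_j)\to\widetilde H^s(\Omega_j)$ be the solution operator. It is symmetric for $\langle\cdot,\cdot\rangle$, because the form $\langle L_j^{s/2}v,L_j^{s/2}w\rangle+\langle V_jv,w\rangle$ is symmetric. Since $u_j^\varphi=\varphi-G_jL_j^s\varphi$,

$$
\langle u_j^\varphi,F\rangle=\langle\varphi,\,F-L_j^sG_jF\rangle\qquad(F\in L^2(M_j)). \tag{12}
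$$

Fix $h\in C_c^\infty(E)$. By Lemma 5,

$$\langle u_1^\varphi,C_1(t)h\rangle=\langle u_2^\varphi,C_2(t)h\rangle\qquad(\varphi\in C_c^\infty(W_1),\ t\in\mathbb R).$$

Put $w_j(t)=G_jC_j(t)h$, which vanishes on $E$. By (12),

$$Z(t):=C_1(t)h-C_2(t)h=L_1^sw_1(t)-L_2^sw_2(t)\quad\text{on }W_1 .$$

Lemma 5, applied to $w_1(t)$ and $w_2(t)$, now shows:

$(*)$ *If $Z(t)$ vanishes on a nonempty open subset of $W_1$, then it vanishes on $W_1$.*

The function $Z$ is a smooth solution of $(\partial_t^2+L)Z=0$ on $\mathbb R\times W_1$, with zero Cauchy data at $t=0$. Fix a ball $B(x_*,3r)\Subset W_1$.

Suppose that the Cauchy data of $Z$ vanish on $W_1$ at time $t_0$. By finite speed of propagation, $Z=0$ on $[t_0-r,t_0+r]\times B(x_*,r)$. By $(*)$, $Z=0$ on $[t_0-r,t_0+r]\times W_1$. Iterating gives $Z=0$ on $\mathbb R\times W_1$.

By uniqueness of the cosine transform, $L_1^sh=L_2^sh$ on $W_1$. Lemma 5 with $u_1=u_2=h$ gives (S), and Proposition 7 gives $\Phi$. Identify the media by $\Phi$. By (5), $u_1^\varphi=u_2^\varphi=:u^\varphi$.

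It remains to apply the Runge argument of [GSU]. Suppose that $F\in L^2(\Omega_j)$, extended by zero, annihilates every $u^\varphi$. Then (12) gives $L^sG_jF=0$ on $W_1$, where $G_jF$ also vanishes. By (5), $G_jF=0$, so $F=0$. Thus the restrictions of the $u^\varphi$ are dense in $L^2(\Omega_j)$.

Each $u^\varphi-\varphi$ is supported in $\overline\Omega_1\cap\overline\Omega_2$, so density gives $\overline\Omega_1=\overline\Omega_2$. Also $(V_1-V_2)u^\varphi=0$ on $\Omega_1\cap\Omega_2$, so density gives $V_1=V_2$ there. ∎

## 7. Remarks

**The data that work are dense.** Theorem 2 involves $f$ only outside a compact set. So Theorem 1 holds, with the same proof, for every datum $\varphi+\sum_{m\ge m'}\varepsilon_m\phi(\cdot-x_m)$ with $\varphi\in C_c^\infty(E)$ and $m'\ge m_0$. Letting $m'\to\infty$ shows that these data are dense in $\widetilde H^s(E)$.

**Not every datum works.** Let $n\ge3$, $\Omega=B(0,3)$ and $V=0$. In polar coordinates, let $g=dr^2+r^2\sigma_r$. Choose the smooth family $\sigma_r$ of metrics on $S^{n-1}$ so that:

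- each $\sigma_r$ has the round volume form;
- $\sigma_r$ is round for $r\notin(1,2)$;
- $\sigma_{3/2}$ does not have constant curvature.

Moser's theorem on volume forms provides $\sigma_{3/2}$. To obtain the family, interpolate with the round metric and normalize the volume form by a conformal factor.

Then $dV_g=dx$, and $\Delta_g=\Delta$ on radial functions. Hence the resolvents and the fractional powers also agree on radial functions. Every radial datum therefore gives the same measurement for $g$ as for the Euclidean metric. The two metrics are not isometric, because one distance sphere of $g$ is not round.

**Nonlinear and time-dependent equations.** Theorem 2 applies to any interior equation. For example, take the nonlocal Moore–Gibson–Thompson equations of [FYZ] with $(-\Delta)^s$ replaced by $L^s$. The measured quantity is $L^s(b\partial_tu+cu)$ on $W\times(0,T)$, where $b>0$.

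Suppose that $u_1,u_2$ are finite-energy solutions with the same measurement and with exterior value $\vartheta(t)f(x)$, where $0\ne\vartheta\in C_c^\infty(0,T)$. Choose $\zeta\in C_c^\infty(0,T)$ with $\int(b\vartheta'+c\vartheta)\zeta\,dt=1$, and apply Theorem 2 to $\int(b\partial_tu_j+cu_j)\zeta\,dt$. It follows that one measurement determines the medium, whatever the potential and the nonlinearity are.
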